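\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Cbar}{\overline{\mathcal C}}
\newcommand{\cA}{\mathcal A}
\newcommand{\fc}{\mathfrak c}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Aut}{Aut}

\title[Betti distributions of all Hassett spaces]{Asymptotic distributions of the Betti numbers of all Hassett spaces in growing genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Choi and Kiem proved a central limit theorem for the Betti numbers of $\overline{\mathcal M}_{g,n}$ and of the all-light Hassett space in fixed genus. We prove it for every Hassett space with $n$ markings and every genus $1\le g\le\varepsilon_0n^{3/5}$, with the optimal error $Cn^{-1/2}$ and absolute constants $\varepsilon_0,C$. We also find the extreme values of the variance. The variance of the half-degree lies asymptotically between $0.06536\ldots n$, attained by $\overline{\mathcal M}_{g,n}$, and $0.10713\ldots n$, attained when all weights are $1/5$. In the same generality we prove a local limit theorem for the even Betti numbers and locate their central ultra-log-concavity threshold. The proofs write the Betti distribution as a mixture indexed by random forests, and control the forests by a variance inequality for hypergraph matchings.
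\end{abstract}
\maketitle

\section{Introduction}

To a vector $\cA=(a_1,\dots,a_n)$ of rational weights $0<a_i\le1$, Hassett \cite{Hassett} attached a compactification $\Mbar_{g,\cA}$ of $\mathcal M_{g,n}$ in which markings may coincide when their total weight is at most one. For $g\ge1$ it is a smooth proper Deligne--Mumford stack of dimension $d_n=n+3g-3$. The two extreme cases are the \emph{heavy} space $\Mbar_{g,n}$, with weights $1$, and the \emph{light} space $\Mbar_{g,0|n}$, with weights $1/n$.

Choi and Kiem found Gaussian limit laws for the Betti numbers of $\Mbar_{0,n}$ \cite{CK0} and of Fulton--MacPherson spaces of curves \cite{CK1}. In \cite[Theorem~4.3 and Corollary~4.4]{CK} they treated the heavy and light spaces of fixed genus $g\ge1$. Their error term is $O_g(n^{-1/2})$, and the variance of the half-degree is asymptotic to $\nu n$ and $n/12$ respectively, where
\[
 \nu=\frac{3-e}{6(e-2)}=0.06536\ldots.
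\]
Their proof applies singularity analysis to the generating series of Kannan, Serpente and Yun \cite{KSY}. It leaves three questions open:
\begin{enumerate}
\item whether the Gaussian law holds for the other weight vectors;
\item whether the genus may grow with $n$;
\item how far the weights can move the variance and the log-concavity threshold.
\end{enumerate}
Cohomology has rational coefficients throughout.

\subsection{The Gaussian law for all weights}
Let $X$ be half the degree of a uniformly chosen element of a homogeneous basis, either of $H^*(\Mbar_{g,\cA})$ or of its even part. The next two theorems hold for both choices. Poincar\'e duality gives $\mathbb EX=d_n/2$. Put $\sigma^2=\Var X$, and let $\Phi$ be the standard normal distribution function.

\begin{maintheorem}[Central limit theorem]\label{main:clt}
There are absolute constants $\varepsilon_0,C>0$ such that, for all $n$, all $1\le g\le\varepsilon_0n^{3/5}$ and all weight vectors $\cA$ of length $n$,
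\[
 \sup_{x\in\mathbb R}\left|\mathbb P\left(\frac{X-d_n/2}{\sigma}\le x\right)-\Phi(x)\right|\le\frac C{\sqrt n}.
\]
\end{maintheorem}

The order $n^{-1/2}$ is optimal for each of these spaces, since $2X$ is an integer and has variance $O(n)$.

\subsection{The range of the variance}
Put $\psi_d=(d-2)/d!$ for $d\ge3$. For $j\ge1$ let $s_j\in(0,1)$ solve $s-\sum_{3\le d\le j}\psi_ds^d=e-2$, and set
\[
 \nu_j=\frac{2(3-e)-\sum_{3\le d\le j}(d-1)(d-3)\psi_ds_j^d}
 {12\bigl(e-2-\sum_{3\le d\le j}(d-1)\psi_ds_j^d\bigr)}.
\]
Thus $\nu_1=\nu_2=\nu$. The first values, rounded, are as follows.
\begin{center}
\begin{tabular}{cccccc}
\toprule
$j$&$1,2$&$3$&$4$&$5$&$6$\\
\midrule
$s_j$&0.71828&0.80533&0.88481&0.94067&0.97322\\
$\nu_j$&0.06537&0.08628&0.10230&0.10713&0.10301\\
\bottomrule
\end{tabular}
\end{center}

\begin{maintheorem}[Extreme variances]\label{main:var}
As $n\to\infty$, uniformly in $\cA$ and $1\le g\le\varepsilon_0n^{3/5}$,
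\[
 \nu-o(1)\le\sigma^2/n\le\nu_5+o(1).
\]
If $j$ is fixed and all weights equal $1/j$, then $\sigma^2/n\to\nu_j$. In particular both bounds are attained.
\end{maintheorem}

So the variance need not lie between its heavy and light values: already $\nu_3>1/12$.

\subsection{Individual Betti numbers and ultra-log-concavity}
Write $b_{2k}=b_{2k}(\Mbar_{g,\cA})$. This sequence is \emph{$r$-ultra-log-concave} at $k$ if $b_{2k}/\binom{d_n}k^r$ is log-concave at $k$. Put
\[
 \Lambda=1+g^{3/2}n^{-1/2},
\]
which is $O(n^{2/5})$ in our range and is bounded for $g\le n^{1/3}$.

\begin{maintheorem}[Local limit theorem]\label{main:local}
Let $\sigma^2$ be the variance of the even distribution, and $z=(k-d_n/2)/\sigma$. Uniformly in $k\in\mathbb Z$, in $\cA$ and in $1\le g\le\varepsilon_0n^{3/5}$,
\[
 \frac{b_{2k}}{\sum_ib_{2i}}=\frac1{\sqrt{2\pi}\,\sigma}\left[e^{-z^2/2}+O\left(\frac{\Lambda(\log n)^C}n\right)\right].
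\]
Moreover
\[
 \log\frac{b_{2k-2}\,b_{2k+2}}{b_{2k}^2}=-\frac{1+o(1)}{\sigma^2}\qquad\text{for }|z|\le z_0\sqrt{\log n},
\]
where $z_0=1$ in general, and $z_0$ may be any constant below $\sqrt2$ if $g\le n^{1/3}$. For fixed $\epsilon>0$ and large $n$, the sequence is $r$-ultra-log-concave at all these $k$ if $r\le n/(4\sigma^2)-\epsilon$, and at none of them if $r\ge n/(4\sigma^2)+\epsilon$.
\end{maintheorem}

The thresholds $3.824\ldots$ and $3$ of the heavy and light spaces were found in \cite[Theorems~5.6 and~5.7]{CK}. By Theorem~\ref{main:var}, the first is the largest possible. The smallest is $1/(4\nu_5)=2.333\ldots$, and central $3$-ultra-log-concavity fails for weights $1/3$.

\subsection{Scope}
The weights enter the proofs only through the simplicial complex of sets of markings that may coincide. The uniform statements above therefore hold, with the same proofs, for the simplicially stable spaces of Blankers and Bozlee \cite{BB}. The hypothesis $g\ge1$ is necessary, since $\mathbb P^{n-3}$ is a Hassett space of genus zero.

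We do not know whether Theorem~\ref{main:clt} holds for $g\gg n^{3/5}$. There our bound for the contribution of curves with a component of large genus is no longer small, and we have no information on how that cohomology is distributed among the degrees. We also do not extend the constant terms of the variance, or the analysis at the exact threshold, that \cite{CK} obtains for its two spaces.

\subsection{Method}
We write the law of $X-d_n/2$ as a mixture of sums of independent symmetric variables. Each such sum is nearly Gaussian, so the task is to show that its variance hardly depends on the component of the mixture.

The first layer of the mixture is a forest recording rational tails. This is a version of the substitution in \cite{KSY} for arbitrary weights, and it has the shape of Li's formula for wonderful compactifications \cite{Li}. The second layer decomposes the cohomology of a light space. It uses the stable cores and Losev--Manin chains of \cite{CK}, but replaces their signed sum over strata by a positive one, so that terms can be compared when $g$ is large.

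The weights constrain only the lowest vertices of the forest, and these form a matching in a hypergraph. We prove that random matchings fluctuate essentially no more than a Poisson process. The proof uses the Bochner identity for birth and death chains \cite{BCDP}. The idea of exploiting a positive semidefinite kernel in that identity comes from \cite{KKO}; see also \cite{GJ}.

\subsection{Layout}
Section~\ref{sec:prelim} contains the analytic and probabilistic tools, and Section~\ref{sec:decomp} the two decompositions. Section~\ref{sec:light} treats light spaces of growing genus. Section~\ref{sec:forest} proves concentration for the forests. Section~\ref{sec:clt} proves Theorems~\ref{main:clt} and~\ref{main:var}, and Section~\ref{sec:local} proves Theorem~\ref{main:local}.

\section{Preliminaries}\label{sec:prelim}

From now on $n$ is large, $1\le g\le\varepsilon_0n^{3/5}$, and $L=\log n$. The constant $\varepsilon_0\le1$ is chosen in Corollary~\ref{cor:true}. The letter $C$ denotes absolute constants that may change from line to line. We write $\tO(x)$ for $O(xL^C)$ and $\preceq$ for coefficientwise inequality.

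\subsection{Coefficients of products}
\begin{lemma}\label{lem:product}
Fix a finite set of power series whose coefficients are nonnegative and converge exponentially fast to positive limits. Let $f_1,\dots,f_j$ belong to this set, with limits $\kappa_1,\dots,\kappa_j$. If $0\le y\le2j$ and $jL^2\le c\le n$, then
\[
 [w^c]\,e^{yw}f_1\cdots f_j=e^y\kappa_1\cdots\kappa_j\frac{c^{j-1}}{(j-1)!}\exp O(L+j^2L/c).
\]
\end{lemma}
\begin{proof}
For the upper bound, evaluate $w^{-c}e^{yw}\prod f_i$ at $w=1-j/c$, using $f_i(w)\le\kappa_i/(1-w)+C$ and Stirling's formula. For the lower bound, use $f_i\succeq(1-1/n)\kappa_iw^J/(1-w)$ with $J=O(L)$. The coefficients of $e^{yw}$ in degrees at most $2y$ sum to at least $e^y/2$. So the left side is at least $C^{-1}e^y\prod\kappa_i\cdot(c-O(jL))^{j-1}/(j-1)!$.
\end{proof}

\subsection{Regular variables}\label{subsec:regular}
Call a symmetric random variable $Y$ \emph{regular of size $k$} if $\Var Y=k/12+O(1)$ and
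\begin{align*}
 \log\mathbb Ee^{i\theta Y}&=-\tfrac12\theta^2\Var Y+O(k\theta^4)&&(|\theta|\le1/C),\\
 |\mathbb Ee^{i\theta Y}|&\le e^{-k\theta^2/C}&&(|\theta|\le\pi).
\end{align*}
Suppose that a sequence of palindromic probability generating functions satisfies
\begin{equation}\label{eq:quasi}
 p_k(e^\zeta)=A(\zeta)\left(\frac{e^\zeta-1}\zeta\right)^k(1+o(1))
\end{equation}
uniformly near $\zeta=0$, with $A$ holomorphic. Suppose also that $p_k$ is exponentially small on every closed arc of the unit circle avoiding $1$. Then the centered variables are regular of size $k$ for large $k$. This follows from Cauchy's estimates for $\log p_k(e^\zeta)$, since the odd centered cumulants vanish.

\subsection{Random matchings}
Consider a family of nonempty subsets $I\subset[n]$ with $|I|\le L$, carrying activities $\lambda_I>0$. A \emph{matching} $M$ is a set of pairwise disjoint members of the family, and $m$ is the number of points it leaves uncovered. Let $\mathbf P(M)$ be proportional to $\prod_{I\in M}\lambda_I$. Call the activities \emph{$\epsilon$-sparse} if $L^2\sum_{I\ni i,j}\lambda_I\le\epsilon$ for all $i\ne j$.

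\begin{lemma}\label{lem:matching}
Let $0<\epsilon\le1/4$ and $p=1-\epsilon$.
\begin{enumerate}
\item If the activities are $\epsilon$-sparse, then for all real $\phi_0$ and $\phi_I$,
\[
 \Var\Bigl(\phi_0m+\sum_{I\in M}\phi_I\Bigr)\le\phi_0^2\,\mathbf Em+p^{-1}\mathbf E\sum_{I\in M}\phi_I^2.
\]
\item Let $u_0,u_I>0$. If the activities $\lambda_I\max(1,u_I)\min(1,u_0)^{-|I|}$ are $\epsilon$-sparse, then
\[
 \log\mathbf E\Bigl[u_0^m\prod_{I\in M}u_I\Bigr]\le(u_0-1)\mathbf Em+\mathbf E\sum_{I\in M}\bigl(u_I-1+C\epsilon(1+u_I^2)\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $r_I(M)=\lambda_I$ if all points of $I$ are uncovered, and $r_I(M)=0$ otherwise. For any function $h$,
\begin{equation}\label{eq:balance}
 \mathbf E\sum_{I\in M}h(M-I,I)=\mathbf E\sum_Ir_Ih(M,I).
\end{equation}
For a function $u$ on matchings, put $u_I(M)=u(M+I)-u(M)$ and
\[
 \mathcal Lu=\sum_Ir_Iu_I-\sum_{I\in M}u_I(M-I).
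\]
This is the generator of an irreducible chain that is reversible for $\mathbf P$. If $f$ is the function in (1), we may therefore solve $-\mathcal Lu=f-\mathbf Ef$. Put $w_i=\sum_{I\ni i}r_Iu_I$, which vanishes when $i$ is covered. By \eqref{eq:balance},
\begin{equation}\label{eq:var1}
 \Var f=-\mathbf E[f\mathcal Lu]=\mathbf E\sum_Ir_I\phi_Iu_I-\phi_0\,\mathbf E\sum_iw_i.
\end{equation}

For disjoint $I,J$ put $u_{IJ}=u_I(M+J)-u_I(M)$, which is symmetric in $I$ and $J$. Expand $(\mathcal Lu)^2$, apply \eqref{eq:balance}, and use
\[
 (u_I+u_{IJ})(u_J+u_{IJ})-u_I(u_J+u_{IJ})-u_J(u_I+u_{IJ})=u_{IJ}^2-u_Iu_J.
\]
This gives
\[
 \Var f=\mathbf E(\mathcal Lu)^2=\mathbf E\Bigl[\sum_Ir_Iu_I^2+\sum_{I\cap J\ne\emptyset}r_Ir_Ju_Iu_J+\sum_{I\cap J=\emptyset}r_Ir_Ju_{IJ}^2\Bigr].
\]
The indicator of $I\cap J\ne\emptyset$ equals $|I\cap J|-(|I\cap J|-1)_+$. The first part contributes $\sum_iw_i^2$. Sparseness gives $\sum_J(|I\cap J|-1)_+\lambda_J\le\epsilon$, so by $2|u_Iu_J|\le u_I^2+u_J^2$ the second part is at most $\epsilon\sum r_Iu_I^2$ in absolute value. Hence
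\[
 \Var f\ge p\,\mathbf E\sum_Ir_Iu_I^2+\mathbf E\sum_iw_i^2.
\]
Now apply Cauchy--Schwarz to \eqref{eq:var1}, noting that $\mathbf E\sum r_I\phi_I^2=\mathbf E\sum_{I\in M}\phi_I^2$.

(2) For $0\le x\le1$ let
\[
 h(x)=\log\mathbf E\Bigl[(1+x(u_0-1))^m\prod_{I\in M}\bigl(1+x(u_I^{1/p}-1)\bigr)^p\Bigr].
\]
Tilting $\mathbf P$ by the integrand gives a matching law with $\epsilon$-sparse activities. Let $\phi_0$ and $\phi_I$ be the logarithmic derivatives of the linear functions of $x$ in this formula. Under the tilted law, (1) gives
\[
 h''(x)=\Var\Bigl(\phi_0m+p\sum_{I\in M}\phi_I\Bigr)-\phi_0^2\,\mathbf Em-p\,\mathbf E\sum_{I\in M}\phi_I^2\le0.
\]
So $h(1)\le h'(0)$. Finally, $p(u^{1/p}-1)\le u-1+C\epsilon(1+u^2)$ by the mean value theorem in $p$.
\end{proof}

\section{Forests and stable cores}\label{sec:decomp}

\subsection{From arbitrary weights to light weights}
Let $K=\{I\subset[n]:\sum_{i\in I}a_i\le1\}$. A \emph{forest} $F$ is a rooted forest with leaf set $[n]$ in which each internal vertex $v$ has $d_v\ge3$ children, and the set of leaves below $v$ is not in $K$. Let $c=c(F)$ be the number of its components, including isolated leaves. Write $P(Y;q)$ for the Poincar\'e polynomial.

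\begin{proposition}\label{prop:forest}
For $g\ge1$,
\begin{equation}\label{eq:forest}
 P(\Mbar_{g,\cA};q)=\sum_FP(\Mbar_{g,0|c(F)};q)\prod_v\bigl(q^2+q^4+\dots+q^{2(d_v-2)}\bigr).
\end{equation}
\end{proposition}
\begin{proof}
We use Hodge--Deligne polynomials $E$, with $t=E(\mathbb A^1)$, and variables $z_1,\dots,z_n$ with $z_i^2=0$. Let $\mathscr Y(x)$ be the exponential generating series of the loci of light curves with distinct markings. The series of the light spaces is then $\mathscr L(w)=\mathscr Y(e^w-1)$.

An $\cA$-stable curve arises uniquely from a light curve with distinct markings by replacing each marking either by a set $I\in K$ of coincident markings or by a rational tail carrying a set $I\notin K$. Let $\varphi=\sum_{I\ne\emptyset}\varphi_Iz^I$ record these replacements, and put $T_K=\log(1+\varphi)$. Then
\[
 E(\Mbar_{g,\cA})=[z^{[n]}]\mathscr Y(\varphi)=[z^{[n]}]\mathscr L(T_K).
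\]
For $I\in K$ we have $\varphi_I=1$, so $[z^I]T_K$ is $1$ for singletons and $0$ otherwise. For $I\notin K$, decomposing a tail at its first component gives $\varphi_I=[z^I]\sum_{d\ge2}E(\mathcal M_{0,d+1})\varphi^d/d!$. At $x=e^w-1$ one has
\[
 x-\sum_{d\ge2}E(\mathcal M_{0,d+1})\frac{x^d}{d!}=w-\sum_{d\ge3}(t+\dots+t^{d-2})\frac{w^d}{d!};
\]
see \cite[Section~3.2 and the proof of Proposition~5.2]{CK}. Hence
\begin{equation}\label{eq:TK}
 [z^I]T_K=[z^I]\sum_{d\ge3}(t+\dots+t^{d-2})\frac{T_K^d}{d!}\qquad(I\notin K).
\end{equation}
This is the recursion for the trees of a forest. Purity of the cohomology of smooth proper stacks turns the resulting identity into \eqref{eq:forest}.
\end{proof}

\subsection{The local model at a node}
Let $X_k=\{x_1y_1=\dots=x_ky_k\}$ be the $k$th fiber power of the versal deformation of a node. It is the toric variety of the cone over the cube $[0,1]^k$. Cutting the cube along the hyperplanes where two coordinates agree gives a resolution $\phi_k:Y_k\to X_k$. Its central fiber is the Losev--Manin space $\mathrm{LM}_k$.

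A face of dimension $j$ corresponds to an affine space in $X_k$, on which $j$ of the points lie at the node and each other point lies on a prescribed branch. The transversal slice of $\phi_k$ there is $\phi_j$. By the toric decomposition theorem \cite[Theorem~D]{dCMM}, $R\phi_{k*}\mathbb Q$ is the sum of the intersection complex of $X_k$, placed so as to begin in degree zero, and of constant sheaves on these affine spaces tensored with graded spaces $V_j$. The space $V_j$ lives in even degrees, and $V_0=0$.

The \emph{flip} $x_i\leftrightarrow y_i$ acts on $V_k$, with eigenspaces $V_k^\pm$. By Verdier duality these are symmetric about degree $k+1$. Put
\[
 \ell=\sum_k\dim V_k\frac{w^k}{k!},\qquad\ell^\pm=2\sum_k\dim V_k^\pm\frac{w^k}{k!}.
\]
The stalk of the intersection complex of $X_k$ at the origin is given by the toric $g$-polynomial of the cube \cite{Fieseler}. By Gessel's formula \cite[Proposition~2.6]{Stanley}, its total dimension is the Catalan number, hence at most $4^k$.

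\begin{lemma}\label{lem:edge}
The coefficients of $\ell$ and $\ell^\pm$ converge exponentially fast to $e^{-2}$. There is $k_0$ such that the centered half-degrees on $V_k$ and $V_k^\pm$ are regular of size $k$ for $k\ge k_0$, and each $f\in\{\ell,\ell^+,\ell^-\}$ satisfies
\begin{equation}\label{eq:edge}
 \frac{w^{k_0}}{C(1-w)}\preceq f\preceq\frac2{1-w},\qquad wf'\preceq\frac{Cf}{1-w}.
\end{equation}
\end{lemma}
\begin{proof}
Let $t$ record the half-degree. By \cite[Lemma~3.6]{CK}, the spaces $\mathrm{LM}_k$ have exponential series $\mathcal C=(t-1)/(t-e^{(t-1)w})$, and the flip has trace $(t+1)^{k-1}$ on $H^*(\mathrm{LM}_k)$. The cube has $\binom kj2^{k-j}$ faces of dimension $j$, and the flip fixes no proper face. Taking stalks at the origin, we find that the polynomials of $V_k^\pm$ equal
\[
 \tfrac12k!\,[w^k]e^{-2w}\mathcal C+O(C^k)\qquad(|t|\le2).
\]
The poles of $\mathcal C$ are simple and lie at $(\log t+2\pi i\mathbb Z)/(t-1)$. Near $t=1$ the residue at the nearest pole gives \eqref{eq:quasi}, and at $t=1$ it gives the limit $e^{-2}$. For $t=e^{i\theta}$ with $0<|\theta|\le\pi$, all poles have modulus at least $|\theta|/|2\sin(\theta/2)|>1$. So Section~\ref{subsec:regular} applies. The bounds \eqref{eq:edge} follow from the convergence of the coefficients and $\dim V_k\le k!$.
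\end{proof}

\subsection{A positive decomposition of the light space}
Let $\Cbar^{\,r}_{h,p}$ be the $r$th fiber power of the universal curve over $\Mbar_{h,p}$. Let $g\ge2$. A \emph{labeled graph} $\gamma$ is a stable graph $\Gamma$ of genus $g$ without legs, together with a partition of $[c]$ into nonempty sets $I_e$ for the edges and possibly empty sets $J_v$ for the vertices. Write $g_v$ and $p_v$ for the genus and valency of $v$, and $r_v=|J_v|$.

Automorphisms of $\gamma$ fix every edge, so $\Aut\gamma$ is a group of edge flips. Call $\Gamma$ \emph{ordinary} unless it has two vertices and no loop. If $\Gamma$ is ordinary, $\Aut\gamma$ is generated by the flips of the loops.

\begin{proposition}\label{prop:decomp}
As graded vector spaces,
\begin{equation}\label{eq:decomp}
 H^*(\Mbar_{g,0|c})\cong\bigoplus_\gamma\Bigl(\bigotimes_vIH^*(\Cbar^{\,r_v}_{g_v,p_v})\otimes\bigotimes_eV_{|I_e|}\Bigr)^{\Aut\gamma}.
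\end{equation}
\end{proposition}
\begin{proof}
Stabilizing the unmarked curve gives a proper birational map $\phi:\Mbar_{g,0|c}\to\Cbar^{\,c}_{g,0}$. Near a point with $k_e$ markings at the node $e$, it is the product of the maps $\phi_{k_e}$ and the identity of a smooth space. Indeed, the chart of $Y_k$ attached to an ordering of the points has coordinates $x_1,x_2/x_1,\dots,x_k/x_{k-1},y_k$, which are the standard coordinates for rational chains carrying the markings in that order.

Apply the decomposition theorem \cite{BBD} to $\phi$. By the local description, every support is the image of a gluing map $\prod_v\Cbar^{\,r_v}_{g_v,p_v}\to\Cbar^{\,c}_{g,0}$ that puts the markings in $I_e$ at the node $e$, for some labeled graph $\gamma$. This map is finite, and generically it is the quotient by $\Aut\gamma$.

Over a dense open subset of its source, $\phi$ is the constant family with fiber $\prod_e\mathrm{LM}_{|I_e|}$ \cite[proof of Proposition~3.4]{CK}. The local system of the support is a summand of the cohomology of this family. It therefore becomes constant there, with fiber $\bigotimes V_{|I_e|}$ on which $\Aut\gamma$ acts by flips. Finite maps preserve intersection complexes, so taking cohomology gives \eqref{eq:decomp}.
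\end{proof}

\section{Light spaces of growing genus}\label{sec:light}

\subsection{The contribution of a vertex}
Let $\fc_{h,p}=\sum1/|\Aut\Gamma|$, summed over connected trivalent graphs with first Betti number $h$ and $p$ labeled legs, and let $\fc_g=\fc_{g,0}$. In a stable graph, \emph{trivalent} will always mean rational and trivalent.

\begin{lemma}\label{lem:vertex}
If $\delta=3h-3+p\ge1$, then $\dim IH^*(\Cbar^{\,r}_{h,p})\le C^\delta\delta^{\delta/3}\,\fc_{h,p}\,(C\delta)^r$.
\end{lemma}
\begin{proof}
Since $h\le\delta/3+1$, it suffices to prove
\[
 \fc_{h,p}\ge C^{-\delta}\delta^{h+p},\qquad\dim IH^*(\Cbar^{\,r}_{h,p})\le C^\delta\delta^{2h+p}(C\delta)^r.
\]
Add a perfect matching to a rooted oriented cycle of length $2h-2$. A trivalent graph has at most $C^h$ rooted oriented Hamiltonian cycles, so $\fc_h\ge(2h-3)!!/C^h$ for $h\ge2$. Also $\fc_{0,3}=1$ and $\fc_{1,1}=1/2$, and inserting a leg gives $\fc_{h,p+1}=(3h-3+2p)\fc_{h,p}$. This proves the first bound.

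For the second we may assume $p\ge1$, since $IH^*(\Cbar^{\,r}_{h,0})$ is a summand of $IH^*(\Cbar^{\,r}_{h,1})$ by the decomposition theorem. Push the intersection complex forward to $\Mbar_{h,p}$. The family is topologically locally trivial along each boundary stratum, so the direct images are local systems there. Their total rank is at most $(C\delta)^r$. Indeed, the stalks upstairs have dimension at most $4^r$, and a fiber is a union of $(C\delta)^r$ products of cells on which the cohomology sheaves are constant.

By \cite[Theorem~2.2]{Kontsevich}, $\mathcal M_{g_v,p_v}\times\mathbb R_{>0}^{p_v}$ is a union of orbicells indexed by ribbon graphs with $p_v$ labeled faces and all valencies at least three. The compactly supported cohomology of a stratum is thus bounded by the rank times the number of orbicells of the corresponding real bundle over it. So it remains to count stable graphs $\Gamma$ of type $(h,p)$ with such a ribbon graph at each vertex, up to isomorphism. The ribbon graphs have $O(\delta)$ edges in total.

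Let $\epsilon_i(N)$ be the number of rooted one-vertex ribbon graphs of genus $i$ with $N$ edges. The recursion of Harer and Zagier \cite{HZ},
\[
 (N+1)\epsilon_i(N)=(4N-2)\epsilon_i(N-1)+(2N-1)(N-1)(2N-3)\epsilon_{i-1}(N-2),
\]
gives $\epsilon_i(N)\le5^NN^{2i}$ by induction. Contracting a spanning tree shows that there are at most $C^NN^{2i}$ rooted ribbon graphs of genus $i$ with $N$ edges.

Now choose a plane rooted spanning tree of $\Gamma$, a rooted ribbon graph at each vertex, and for each face one of four roles: parent, child, other edge or leg. The children are attached in the order of the faces determined by the root. There are at most $C^\delta\delta^{2\sum g_v}$ choices. Pairing the faces of the third kind and labeling the legs gives at most $(C\delta)^{b_1(\Gamma)}p!$ further choices. The product is at most $C^\delta\delta^{2h+p}$.
\end{proof}

\subsection{The Betti distribution}
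Let $c!\,\omega_g(c)$ be the dimension of $H^*(\Mbar_{g,0|c})$, or of its even part, according to the choice made for $X$. Put $c_*=\max(C_0g^{4/3},gL^3)$, where $C_0$ is a large absolute constant.

\begin{proposition}\label{prop:light}
Let $1\le c\le n$.
\begin{enumerate}
\item If $g\le L^2$, then $|\log\omega_g(c)|=O(L^6)$. If $g>L^2$, then
\begin{align*}
 \omega_g(c)&\le C^g\fc_g\max(c/g,g^{1/3})^{3g-3}&&\text{for all }c,\\
 \omega_g(c)&=\fc_ge^{2-2g}\frac{c^{3g-4}}{(3g-4)!}\exp O(L+g^2L/c)&&\text{for }c\ge c_*.
\end{align*}
\item If $c\le n-k_0$, then $\omega_g(c)\le n^C\omega_g(n)$.
\item Suppose $g\le L^2$ or $c\ge c_*$. Outside a part of probability $O(n^{-20})$, the centered half-degree on $\Mbar_{g,0|c}$ is a mixture of sums of independent symmetric variables. Each sum consists of $O(g)$ regular variables of total size $c-\tO(g)$, and $\tO(g)$ variables bounded by $\tO(1)$.
\end{enumerate}
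\end{proposition}
\begin{proof}
\emph{Genus one.} By \cite[Theorem~4.1 and Proposition~5.2]{CK}, the even cohomology has dimension $\sim(c-1)!/2$ and satisfies the hypotheses of Section~\ref{subsec:regular}. The odd cohomology has dimension $O(C^c)$ \cite[proof of Lemma~3.3]{CK}, so it may be discarded when $c>L$. When $c\le L$ the half-degree is itself bounded by $L$. This proves all three claims. Now let $g\ge2$.

\emph{Masses.} By \emph{mass} we mean dimension divided by $c!$. For ordinary $\Gamma$, a summand of \eqref{eq:decomp} splits into tensor products, one for each choice of a sign at every loop and a parity of the degree at every vertex. Let $W_v$ be the resulting summand of $IH^*(\Cbar^{\,r_v}_{g_v,p_v})$. It is symmetric by Poincar\'e duality.

A \emph{term} is a choice of signs, parities and numbers $r_v$ on a fixed representative of $\Gamma$. Put $r=\sum r_v$. By orbit counting, a term has mass
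\begin{equation}\label{eq:mass}
 \frac1{|\Aut\Gamma|}\prod_v\frac{\dim W_v}{r_v!}\cdot[w^c]\,w^r\prod_ef_e,
\end{equation}
where $f_e=\ell^\pm$ for a loop and $f_e=\ell$ otherwise. At a trivalent vertex $W_v=H^*((\mathbb P^1)^{r_v})$, on which flips act trivially. By Lemma~\ref{lem:product}, for $c\ge gL^3$ the ordinary trivalent graphs have total mass
\begin{equation}\label{eq:Z0}
 Z_0=\fc_ge^{2-2g}\frac{c^{3g-4}}{(3g-4)!}\exp O(L+g^2L/c)\ge n^{-C}C^{-g}\fc_g(c/g)^{3g-3},
\end{equation}
all in even degree. For $g=2$ the theta graph is omitted here, which changes only a constant.

\emph{A crude bound.} Put $\delta_v=3g_v-3+p_v$. For a graph with $N$ edges, $\sum\delta_v=3g-3-N$. Contracting sets of edges in trivalent graphs gives
\[
 \sum_{\Gamma\text{ with $N$ edges}}\frac{\prod_v\fc_{g_v,p_v}}{|\Aut\Gamma|}=\binom{3g-3}N\fc_g.
\]
Use Lemma~\ref{lem:vertex}, $|\Aut\gamma|\le2^N$, $\binom{c+N}N\le C^g\max(c/g,1)^N$ and $\sum_{r\ge r_0}(Cg)^r/r!\le2^{-r_0}e^{2Cg}$. It follows that all labeled graphs with $N$ edges and $r\ge r_0$ have total mass at most
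\begin{equation}\label{eq:crude}
 2^{-r_0}C^g\fc_g\,g^{(3g-3-N)/3}\max(c/g,1)^N.
\end{equation}
This proves the upper bound for all $c$ in (1). For $g\le L^2$ it also proves (1), together with \eqref{eq:Z0} and the bound $\omega_g(c)\ge1/c!$ for $c<gL^3$.

For (2), a graph with an edge contributes series of the form $Gf$ with $G\succeq0$ and $f\in\{\ell,\ell^\pm\}$. By \eqref{eq:edge}, $[w^c]Gf\le C[w^n]Gf$. The graph without edges is handled by \eqref{eq:crude} and \eqref{eq:Z0}.

For (3) with $g\le L^2$, there is nothing to prove if $c<gL^3$. Otherwise we discard $r\ge L^3$ by \eqref{eq:crude} and \eqref{eq:Z0}. We split each remaining summand according to the signs on the flipped edges, and treat all its vertices together as one variable bounded by $\tO(1)$. Lemma~\ref{lem:edge} finishes this case.

\emph{Replacing a vertex.} Let $g>L^2$ and $c\ge c_*$. A graph that is not ordinary has at most $g+1$ edges. So if $C_0$ and $C_1$ are large, \eqref{eq:crude} shows that these graphs and the terms with $r>C_1g$ have mass at most $2^{-g}Z_0$. Discard them.

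Take a remaining term and a vertex $v$ with $\delta_v=\delta\ge1$, $r_v=\rho$ and $l\le4\delta$ loops. Replace $v$ by a trivalent graph of type $(g_v,p_v)$ with no markings on its vertices. This affects $l+\delta$ edges, and we give the loops among them the sign $+$. The result is again a remaining term.

Let $G=w^{r-\rho}\prod f_e$, with the product over the unaffected edges, and let $G_j(x)=[w^x]G/(1-w)^j$. By \eqref{eq:edge} and $r\le C_1g$,
\[
 xG_j(x)\le Cg\,G_{j+1}(x)\qquad(0\le j\le3g).
\]
Since $G_{j+1}(x)-G_{j+1}(x-1)=G_j(x)$, it follows that $G_{j+1}(x-1)\le G_{j+1}(x)\le2G_{j+1}(x-1)$ for $x\ge c/2$. Therefore
\[
 G_l(c-\rho)\le(Cg/c)^\delta\,G_{l+\delta}\bigl(c-k_0(l+\delta)\bigr).
\]
By \eqref{eq:edge}, the coefficient in \eqref{eq:mass} before the replacement is thus at most $(Cg/c)^\delta$ times the coefficient after it.

The factor $\fc_{g_v,p_v}$ in Lemma~\ref{lem:vertex} is exactly the weighted number of replacements. A replacement is undone by contracting a connected set of $\delta$ edges with trivalent endpoints, and a graph has at most $gC^\delta$ such sets. Finally, $(C\delta)^\rho/\rho!\le2^{-\rho}e^{2C\delta}$. Hence any collection of pairs (term, $v$) with given $\delta$ and $\rho$ has mass at most
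\begin{equation}\label{eq:switch}
 g\,(C\delta^{1/3}g/c)^\delta\,2^{-\rho}
\end{equation}
times the mass of the set of terms it produces. Since $\delta\le3g$ and $C_0$ is large, \eqref{eq:switch} is at most $g2^{-\delta-\rho}$, and its sum over $\delta$ and $\rho$ is $O(g^2/c)$.

\emph{Conclusion.} Let $Z_j$ be the mass of the remaining terms with $j$ nontrivalent vertices. Then $jZ_j\le C(g^2/c)Z_{j-1}$, so $\sum Z_j\le Z_0e^{Cg^2/c}$. This completes (1).

A term of odd degree has an odd vertex, which is not trivalent, and replacing that vertex makes the degree even. So the even part has a proportion at least $1/(Cg)$ of the mass. The terms having a nontrivalent vertex with $\delta_v+r_v>L^2$ form a proportion $O(g2^{-L^2/2})$, so they may be discarded for either choice of $X$. In the other terms, a nontrivalent vertex contributes a variable bounded by $L^2$, and a trivalent vertex contributes $r_v$ Bernoulli variables. With Lemma~\ref{lem:edge}, this proves (3).
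\end{proof}

\section{Concentration for random forests}\label{sec:forest}

For a positive sequence $\omega$, let $\mathbb P_\omega(F)$ be proportional to the weight $c!\,\omega(c)\prod_v(d_v-2)$. By \eqref{eq:forest}, we can sample $X-d_n/2$ as follows. Choose $F$ from $\mathbb P_{\omega_g}$. Then add, independently, the centered half-degree on $\Mbar_{g,0|c}$ and, for each $v$, a centered uniform variable on $d_v-2$ consecutive points.

Put $\tau_d=(d-1)(d-3)/12$, the variance of such a uniform variable, and $\chi_d=(d-1)(d-4)$. Since $c=n-\sum(d_v-1)$, the quantity to control is
\[
 S(F)=\frac c{12}+\sum_v\tau_{d_v}=\frac1{12}\Bigl(n+\sum_v\chi_{d_v}\Bigr).
\]
A \emph{twig} is an internal vertex all of whose children are leaves. The condition involving $K$ needs to be checked only at twigs. Sums over $d$ start at $d=3$. Let
\[
 \Psi(w)=\sum\psi_dw^d,\qquad R(w)=w-\Psi(w)=(2-w)e^w-2,\qquad D(w)=R(1)-R(w).
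\]
Then $R'(w)=(1-w)e^w$, and $\frac12\le D(w)/(1-w)^2\le\frac e2$ on $[0,1)$. The coefficients of $1/R'$ lie in $[0,1]$, and they are at least $1/3$ from degree two on. Comparing coefficients gives
\begin{equation}\label{eq:chi}
 \sum\chi_d\psi_d(T^d-s^d)=-\int_s^Tw^2R'(w)\,dw.
\end{equation}

\subsection{Few components and large vertices}
\begin{lemma}\label{lem:apriori}
\begin{enumerate}
\item If $c_0\le c_1\le n/2$ and $c_1$ is an integer, then
\[
 \mathbb P_\omega(c<c_0)\le e^{c_1^2/n}\,\frac{\max_{c<c_0}\omega(c)}{\min_{c_1\le c\le n}\omega(c)}.
\]
\item $\mathbb P_{\omega_g}(\max d_v>L)=O(n^{-20})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Set $t=1$ in $T_K$, and let $\partial$ be the derivation $z^I\mapsto|I|z^I$. By \eqref{eq:TK}, $R(T_K)=\sum z_i-\sum_{I\in K,|I|\ge3}(|I|-2)z^I$. So $R'(T_K)\,\partial T_K\preceq T_K$, and hence $\partial T_K^c\preceq cT_K^c/(1-T_K)$. For $\Sigma_c=\sum_{j\ge c}[z^{[n]}]T_K^j$, this says that $n(\Sigma_c-\Sigma_{c+1})\le c\Sigma_c$. Thus $\Sigma_{c_1}\ge e^{-c_1^2/n}\Sigma_1$. The claim follows, because the forests with $c$ components have total weight $\omega(c)[z^{[n]}]T_K^c$.

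(2) Suppose $v$ has $d$ children and is not a twig. Select an internal child. Replace $v$ by a chain of vertices above that child, distributing the other $d-1$ children along the chain. These chains have total weight $(d-1)![w^{d-1}](1/R')\ge(d-1)!/3$, and the two ends of the chain determine the original forest. So such a vertex exists with probability at most $3n^2(d-2)/(d-1)!$.

Suppose next that $v$ is a twig and that there is another twig $v'$. Let $i$ be a child of $v$, and let $\bar v$ be the highest vertex whose subtree has $v$ as its only twig. Put $i$ in the place of the subtree of $\bar v$, put that subtree in the place of $v'$, and put $v'$ in the old place of $i$. No new twig is created, the weight is unchanged, and $v$ is no longer a twig. This map is at most $n^3$-to-one, so the previous bound applies with an extra factor $n^3$.

Finally, the forests whose only twig has $d$ children have total weight at most
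\[
 \sum_{c\le n-d+1}n!\,\omega_g(c)\,[w^n]\frac{c\,w^{c-1}\psi_dw^d}{R'(w)}\le n^C\psi_d\cdot n!\,\omega_g(n),
\]
by Proposition~\ref{prop:light}(2). Here $n!\,\omega_g(n)$ is the weight of the forest without internal vertices. Now sum the three bounds over $d>L$.
\end{proof}

\subsection{A model weight}
Put
\[
 a=\left\lceil\tfrac{3g-3}2+L^{10}\right\rceil,\qquad\Omega=L^{11}+Lg^{3/2}n^{-1/2},\qquad\omega(c)=[w^c]D(w)^{-a}.
\]
Then $\Omega=O(aL)$, $\Omega=\tO(\Lambda)$ and $a=O(\sqrt{n\Omega})$. We have
\begin{equation}\label{eq:factor}
 D(w)=(1-w)(1-p(w)),\qquad p(w)=\frac{\Psi(1)-\Psi(w)}{1-w}.
\end{equation}
The function $p$ is entire, has positive coefficients, and satisfies $p(1)=1$. So the coefficients of $1/(1-p)$ are positive and converge exponentially fast to a positive limit, and $\omega$ is nondecreasing.

\begin{proposition}\label{prop:model}
There are $s\in(0,1)$, $\beta\ge n/C$, numbers $y_d\ge0$ and a nondecreasing sequence $h_d\in[0,1]$, depending on $g$, $n$ and $K$, with the following properties. First,
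\begin{equation}\label{eq:fixed}
 \sum y_d=\beta D(s)-a,\quad\sum dy_d=n-\beta sR'(s),\quad\sum d^4|y_d-\beta\psi_dh_ds^d|=o(n).
\end{equation}
Second, let $S_*=\frac1{12}\bigl(n+\sum\chi_dy_d-\beta\int_s^1w^2R'(w)\,dw\bigr)$. For every fixed $A$ and large $n$,
\[
 \mathbb P_\omega\bigl(\max d_v\le L,\ |S-S_*|>L^6\sqrt{n\Omega}\bigr)\le e^{-A\Omega}.
\]
All estimates are uniform in $g$ and $K$. If $K$ consists of the sets with at most $j$ elements, we may take $h_d=\mathbf 1_{d>j}$.
\end{proposition}
\begin{proof}
\emph{Step 1: summing over forests with given twigs.} Let $M$ be the matching formed by the twigs. Let $b=|M|$, let $N_d$ be the number of twigs of size $d$, and let $m$ be the number of uncovered leaves. Put $k=a+b\le n$.

Mark uncovered leaves by $s$ and twigs by $B$. The exponential series of trees then satisfies $T=s+B+\Psi(T)-\Psi(s)$, that is, $D(T)=D(s)-B$. By monotone iteration it converges to the solution $T\in[s,1]$ when $0\le s\le1$ and $0\le B\le D(s)$. Since $\sum\omega(c)T^c=(D(s)-B)^{-a}$, the forests with twigs $M$ have total weight
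\begin{equation}\label{eq:twigs}
 \prod_{I\in M}(|I|-2)\cdot m!\,\frac{\Gamma(k)}{\Gamma(a)}\,[w^m]D(w)^{-k}.
\end{equation}

We may take $s=1/6$ and $B=\Psi(6/5)$, because $1/6+\Psi(6/5)<0.711<e-2$. So the forests with given $m$ and $c$ have weight at most $n!\,\omega(n)6^m(5/6)^{n-m}$. As $6\cdot(5/6)^{19}<1$, we get
\begin{equation}\label{eq:mlarge}
 \mathbb P_\omega(m<n/20)\le e^{-n/C}.
\end{equation}

\emph{Step 2: choice of activities.} Let $\varepsilon_1$ be a small constant and $(\mu,\eta)\in[\varepsilon_1n,n]\times[0,n/3]$. Put $k_*=a+\eta$, and define $s$ and $\beta$ by
\[
 \beta D(s)=k_*,\qquad\beta sR'(s)=\mu.
\]
This is possible because $sR'/D$ increases from $0$ to $\infty$, by \eqref{eq:factor}. We have $s\asymp1$, $1-s\asymp k_*/n$ and $\mu\le\beta\asymp n^2/k_*$, with constants depending on $\varepsilon_1$. Also
\begin{equation}\label{eq:beta}
 k_*\beta s^2=\mu^2D(s)/R'(s)^2\le2\mu^2.
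\end{equation}
For $I\notin K$ with $3\le|I|\le L$, put $\lambda_I=(|I|-2)\beta(s/\mu)^{|I|}$, and let $\mathbf P$ be the corresponding matching law. By \eqref{eq:beta}, even the activities $20^{|I|}\lambda_I$ are $O(L^2/k_*)$-sparse.

By Brouwer's theorem, the map $(\mu,\eta)\mapsto(\max(\mathbf Em,\varepsilon_1n),\mathbf Eb)$ has a fixed point. Fix one and put $y_d=\mathbf EN_d$. Since $n-m=\sum_{I\in M}|I|$, Lemma~\ref{lem:matching}(1) gives
\begin{equation}\label{eq:varmb}
 \Var b\le2k_*,\qquad\Var m\le2L^2k_*\qquad\text{under }\mathbf P.
\end{equation}
Let $H_d$ be the proportion of $d$-subsets of the uncovered set that are not in $K$, with $H_d=1$ if $d>m$. It is nondecreasing in $d$, because $K$ is closed under taking subsets. For the special complexes in the statement, take $H_d=\mathbf 1_{d>j}$. By \eqref{eq:balance},
\begin{equation}\label{eq:yd}
 y_d=\beta\psi_ds^d\,\mathbf E\bigl[m(m-1)\cdots(m-d+1)\mu^{-d}H_d\bigr]\qquad(d\le L).
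\end{equation}

By \eqref{eq:varmb}, $\mathbf P(m>2\mu)=o(1)$. So \eqref{eq:yd} gives $\sum d^2y_d\le C\beta s^2$ for large $n$, with $C$ independent of $\varepsilon_1$. By Cauchy--Schwarz and \eqref{eq:beta},
\[
 (n-\mathbf Em)^2\le\eta\sum d^2y_d\le2C\mu^2.
\]
As $\mathbf Em\le\mu$, this forces $\mu>\varepsilon_1n$ if $\varepsilon_1$ is small. Hence $\mu=\mathbf Em$, which gives the two identities in \eqref{eq:fixed}.

Put $h_d=\mathbf EH_d$. The factor multiplying $H_d$ in the expectation in \eqref{eq:yd} differs from $1$ by at most $C^d(|m-\mu|+1)/n$. So the last sum in \eqref{eq:fixed} is $O(\beta L\sqrt{k_*}/n)+o(1)=O(n/L^4)$.

\emph{Step 3: comparison with the matching law.} Put
\[
 \pi_k(m)=s^mD(s)^k[w^m]D(w)^{-k},\qquad u=k/k_*,\qquad\mathcal H(x,y)=x\log(x/y)-x+y\ge0.
\]
By \eqref{eq:twigs} and Stirling's formula, if all members of $M$ have size at most $L$, then
\begin{equation}\label{eq:compare}
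 \mathbb P_\omega(M)=\mathcal N\,n^{O(1)}\,\mathbf P(M)\,e^{\mathcal H(m,\mu)+\mathcal H(k,k_*)}\,\pi_k(m),
\end{equation}
with $\mathcal N$ independent of $M$. We claim that $\mathcal N\le e^{O(L^2)}$.

The probability distribution $\pi_k$ has mean $u\mu$. Its cumulant generating function $k\log(D(s)/D(se^\theta))$ has second derivative $O(k/(1-s)^2)$ for $|\theta|\le(1-s)/2$. By \eqref{eq:varmb}, with $\mathbf P$-probability at least $1/2$ we have $|k-k_*|\le3\sqrt{k_*}$ and $|m-\mu|\le3L\sqrt{k_*}$. In that case $\pi_k$ has variance $O(\varsigma^2)$, where $\varsigma=n/\sqrt{k_*}$, and $|m-u\mu|=O(L\varsigma)=o(n)$.

By \eqref{eq:factor}, $\pi_k$ is the convolution of the negative binomial law $\binom{i+k-1}i(1-s)^ks^i$ with a second law. The second law puts mass at least $1/2$ within $O(\varsigma)$ of its mean. The first has mean $\asymp n$ and variance $\asymp\varsigma^2$, and by Stirling's formula it is at least $e^{-O(L^2)}$ at every integer within $O(L\varsigma)$ of its mean. So $\pi_k(m)\ge e^{-O(L^2)}$. Summing \eqref{eq:compare} over these $M$ proves the claim.

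\emph{Step 4: the twigs.} From now on we consider only forests whose twigs have size at most $L$, and constants may depend on $A$. We discard events of probability at most $e^{-(A+1)\Omega}$; there will be only polynomially many. Fix $(m,b)$. By \eqref{eq:mlarge} we may assume $m\ge n/20$. We apply Lemma~\ref{lem:matching}(2) with $u_0=m/\mu$ and $\epsilon=CL^4/k_*$.

Suppose $u>L^2$. Taking $u_I=1$ in the lemma, \eqref{eq:compare} gives $\mathbb P_\omega(m,b)\le e^{O(L^8)}u^k\pi_k(m)$. With $s'=1-k/(2n)$,
\[
 \pi_k(m)\le(s/s')^m\bigl(D(s)/D(s')\bigr)^k\le(C/u^2)^k.
\]
Since $k\ge aL^2$ and $\Omega=O(aL)$, these pairs can be discarded.

Suppose $u\le L^2$, and take $u_I=ue^{\xi_{|I|}}$ with $|\xi_d|\le1$. The lemma bounds $\mathbf E[e^{\sum\xi_dN_d};m,b]$ by
\[
 \exp\Bigl(-\mathcal H(m,\mu)-b\log u+\eta(u-1)+u\sum y_d(e^{\xi_d}-1)+O(L^8)\Bigr).
\]
Now $\mathcal H(k,k_*)-b\log u+\eta(u-1)=a(\log u-u+1)\le0$. So both entropy factors in \eqref{eq:compare} are absorbed, and
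\begin{equation}\label{eq:key}
 \mathbb E_\omega\bigl[e^{\sum\xi_dN_d};m,b\bigr]\le\pi_k(m)\exp\Bigl(u\sum y_d(e^{\xi_d}-1)+O(L^8)\Bigr).
\end{equation}
Taking $\xi=0$, we may assume that $\pi_k(m)\ge e^{-O(\Omega)}$. Chernoff's bound for $\pi_k$ with $\theta=\pm(1-s)\sqrt{\Omega/n}$ then gives
\[
 |m-u\mu|=O\bigl((n/k_*)\sqrt{n\Omega}\bigr).
\]
Taking one $\xi_d$ equal to $\pm\sqrt{\Omega/n}$ in \eqref{eq:key} and using $uy_d\le n$, we may also assume that $|N_d-uy_d|=O(\sqrt{n\Omega})$ for all $d\le L$. Since $m+\sum dN_d=n=\mu+\sum dy_d$, these bounds give $n|u-1|=O((L^2+n/k_*)\sqrt{n\Omega})$. Consequently
\begin{equation}\label{eq:twigconc}
 |k-k_*|=O(L^2\sqrt{n\Omega}),\qquad|N_d-y_d|=O(L^2\sqrt{n\Omega}).
\end{equation}

\emph{Step 5: the other vertices.} Let $Y$ be the sum of $\chi_{d_v}$ over the internal vertices that are not twigs and have $d_v\le L$. We show that, after discarding one more event for each remaining pair $(m,b)$,
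\begin{equation}\label{eq:Y}
 Y=-\frac k{D(s)}\int_s^1w^2R'(w)\,dw+O(L^2\sqrt{n\Omega}).
\end{equation}
If $b=0$, then $Y=0$ and the main term is $O(a)$, so this holds. Otherwise put $B=D(s)b/k$, and define $T\in(s,1)$ by $D(T)=D(s)-B=D(s)a/k$.

Generate a plane forest as follows. It has $c$ roots with probability $\omega(c)T^cD(T)^a$. Each root is a leaf with probability $s/T$ and is internal otherwise. Each internal vertex, independently, is a twig with probability $B/(T-s)$. It has $d$ children, of which a prescribed set of $j\ge1$ are internal, with probability $\psi_d(T-s)^{j-1}s^{d-j}$.

A finite outcome has probability $D(T)^a\omega(c)s^mB^b\prod\psi_{d_v}$, with the product over internal vertices other than twigs. So given $(m,b)$, the sum $Y$ has the same law as under $\mathbb P_\omega$. The conditioning event has probability
\[
 \binom{k-1}b\Bigl(\frac ak\Bigr)^a\Bigl(\frac bk\Bigr)^b\pi_k(m)\ge n^{-2}\pi_k(m)\ge e^{-O(\Omega)}.
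\]
Give each twig the value $\vartheta=B^{-1}\int_s^Tw^2R'(w)\,dw\in[0,1]$, and each other internal vertex its contribution to $Y$. By \eqref{eq:chi}, the value of a vertex has mean $O(1/n)$. Thus $Y+\vartheta b$ is one of the first $n$ partial sums of an i.i.d.\ sequence bounded by $L^2$ with mean $O(1/n)$. Hoeffding's inequality allows us to assume that $Y+\vartheta b=O(L^2\sqrt{n\Omega})$. This gives \eqref{eq:Y}, because changing the upper limit $T$ to $1$ changes $\vartheta b$ by at most $kD(T)/D(s)=a$.

The integral in \eqref{eq:Y} is at most $D(s)$, so by \eqref{eq:twigconc} we may replace $k/D(s)$ by $k_*/D(s)=\beta$. If $\max d_v\le L$, then $12S=n+\sum\chi_dN_d+Y$. Hence $S-S_*=O(L^5\sqrt{n\Omega})$.
\end{proof}

\subsection{Return to the geometric weight}
\begin{corollary}\label{cor:true}
Let $\varepsilon_0$ be small. With $\mathbb P_{\omega_g}$-probability $1-O(n^{-20})$ we have $\max d_v\le L$ and $S=S_*+\tO(\sqrt{n\Lambda})$, and also $c\ge c_*$ if $g>L^2$.
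\end{corollary}
\begin{proof}
If $g\le L^2$, then $|\log\omega_g(c)|$ and $|\log\omega(c)|$ are $O(L^{11})$ for $c\le n$. So $\mathbb P_{\omega_g}\le e^{O(\Omega)}\mathbb P_\omega$, and Lemma~\ref{lem:apriori}(2) and Proposition~\ref{prop:model} give the claim.

If $g>L^2$, put $c_1=\lceil\sqrt{gn}\rceil$ and $c_0=\varepsilon_2c_1$ for a small constant $\varepsilon_2$. After $\varepsilon_2$ has been chosen, we take $\varepsilon_0$ so small that $c_0\ge c_*$. The inequality $\varepsilon_2\sqrt{gn}\ge C_0g^{4/3}$ needed here is the source of the exponent $3/5$. By Lemma~\ref{lem:product} and \eqref{eq:factor},
\[
 \omega(c)=\mathrm{const}\cdot c^{2a-1}\exp O(L+Lg^{3/2}n^{-1/2})\qquad(c_0\le c\le n),
\]
and the error in the exponent is $o(g)$. By this, Proposition~\ref{prop:light}(1) and Lemma~\ref{lem:apriori}(1), the event $c<c_0$ has probability at most $C^g\varepsilon_2^{3g-3}$ under both laws. Choose $\varepsilon_2$ so that this is at most $e^{-g}$. On $[c_0,n]$ the ratio $\omega_g/\omega$ is constant up to a factor $e^{O(\Omega)}$, and we conclude as before.
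\end{proof}

\section{The variance and the Gaussian limit}\label{sec:clt}

\subsection{Extreme values of the variance}
\begin{lemma}\label{lem:range}
We have $\nu-o(1)\le S_*/n\le\nu_5+o(1)$. If all weights equal $1/j$ with $j$ fixed, then $S_*/n\to\nu_j$.
\end{lemma}
\begin{proof}
Put $z_d=y_d+\beta\psi_d(1-s^d)$. By \eqref{eq:chi}, $12S_*=n+\sum\chi_dz_d$. Since $\sum(d-1)\psi_d(1-s^d)=D(s)+sR'(s)$, \eqref{eq:fixed} gives $\sum(d-1)z_d=n+a$. Put $x_d=(1-h_d)s^d$, a nonincreasing sequence with $0\le x_d\le s^d$. Up to errors $o(n)$, \eqref{eq:fixed} now yields
\begin{equation}\label{eq:three}
 \begin{gathered}
 S_*=\beta\sum\tau_d\psi_d(1-x_d),\qquad n=\beta\sum(d-1)\psi_d(1-x_d),\\
 \beta\sum\psi_dx_d=\beta(s-e+2).
 \end{gathered}
\end{equation}
We also have $\sum\tau_d\psi_d=(3-e)/6$ and $\sum(d-1)\psi_d=e-2$.

For weights $1/j$ we have $x_d=s^d\mathbf 1_{d\le j}$. The third relation gives $s\to s_j$, and the first two give $S_*/n\to\nu_j$.

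\emph{Lower bound.} The numbers $(\tau_d-\nu(d-1))\psi_d$ sum to zero, and only the first is negative. Since $1-x_d$ is nondecreasing, their sum against $1-x_d$ is nonnegative. So $S_*\ge\nu n-o(n)$.

\emph{Upper bound for $s\le s_6$.} The sequence $\kappa_d=\tau_d-\nu_5(d-1)$ is increasing. For $3\le j\le6$, use the third relation in \eqref{eq:three} with multiplier $\kappa_j$. This gives $S_*-\nu_5n\le\beta\Theta_j(s)+o(n)$, where
\[
 \Theta_j(s)=\sum\kappa_d\psi_d-\kappa_j(s-e+2)+\sum_{d<j}(\kappa_j-\kappa_d)\psi_ds^d.
\]
The function $\Theta_j$ is convex. For $i\in\{j-1,j\}$, its value at $s_i$ is a positive multiple of $\nu_i-\nu_5$, which is nonpositive by the table in the introduction. So $\Theta_j\le0$ on $[s_{j-1},s_j]$. Moreover $\Theta_3$ is increasing, so $\Theta_3\le0$ on $[0,s_3]$.

\emph{Upper bound for $s>s_6$.} Here $s>0.973$. By \eqref{eq:fixed} and the definition of $S_*$,
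\[
 12S_*-1.28\,n\le\sum(\chi_d-s^2-0.28\,d)\,y_d-0.28\,\beta sR'(s).
\]
We have $\chi_d-s^2-0.28\,d\le7.4+(\chi_d-10)_+$ and $\sum(\chi_d-10)_+^2\psi_d<0.14$. Also $\sum y_d\le\beta D(s)\le n$ and $D(s)\le1.36(1-s)^2$. By Cauchy--Schwarz and \eqref{eq:fixed}, the sum on the right is at most
\[
 \beta(1-s)\bigl(7.4\cdot1.36\cdot0.027+\sqrt{1.36\cdot0.14}\bigr)+o(n)\le0.71\,\beta(1-s)+o(n).
\]
Since $0.28\,se^s>0.72$, we get $S_*\le1.28\,n/12+o(n)$, and $1.28/12<\nu_5$.
\end{proof}

\subsection{Proof of Theorems~\ref{main:clt} and~\ref{main:var}}
Combine Proposition~\ref{prop:forest}, Proposition~\ref{prop:light}(3) and Corollary~\ref{cor:true}. Outside a part of probability $O(n^{-20})$, the law of $X-d_n/2$ is a mixture of sums of independent symmetric variables. Each sum consists of regular variables of total size $c-\tO(g)$ and of $O(n)$ variables bounded by $\tO(1)$. Its variance is
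\[
 V=S+\tO(g)=S_*+\tO(\sqrt{n\Lambda}).
\]
Let $\widehat P$ be the characteristic function of this mixture, normalized to have mass one. The mean of $V$ in the mixture is $\sigma^2+O(n^{-18})$. Thus $\sigma^2=S_*+o(n)$, and Lemma~\ref{lem:range} proves Theorem~\ref{main:var}.

For $|\theta|\le n^{-1/3}$, each sum has characteristic function $e^{-V\theta^2/2}(1+\tO(n\theta^4))$. Expand $e^{-V\theta^2/2}$ to second order about the mean of $V$. The linear term averages to zero, so
\[
 \bigl|\widehat P(\theta)-e^{-\sigma^2\theta^2/2}\bigr|\le\tO(n\Lambda)\,\theta^4e^{-n\theta^2/C}+O(n^{-18}\theta^2).
\]

Next let $n^{-1/3}\le|\theta|\le\pi$. Since $S\ge n/20$, either $c\ge n/4$, or at least $n/(CL^2)$ vertices have $d_v\ge4$. A uniform variable on two or more consecutive points has characteristic function at most $e^{-\theta^2/C}$ in modulus. So in both cases $|\widehat P(\theta)|\le e^{-n\theta^2/(CL^2)}\le e^{-n^{1/4}}$. Altogether,
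\begin{equation}\label{eq:fourier}
 \int_{-\pi}^\pi|\theta|^j\bigl|\widehat P(\theta)-e^{-\sigma^2\theta^2/2}\bigr|\,d\theta=\tO(\Lambda/n)\,n^{-(j+1)/2}\qquad(j=-1,0,1,2).
\end{equation}
Esseen's smoothing inequality \cite[Section~XVI.3]{Feller} bounds the distance in Theorem~\ref{main:clt} by a constant times the integral with $j=-1$, plus $O(1/\sigma)$. Since $\Lambda=O(n^{2/5})$, this is $O(n^{-1/2})$.\qed

\section{Individual Betti numbers and ultra-log-concavity}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{main:local}]
Take $X$ to be the even half-degree, which is an integer. Let $p_k=\mathbb P(X=k)$ and $\gamma_k=e^{-z^2/2}/(\sqrt{2\pi}\,\sigma)$. By Fourier inversion and \eqref{eq:fourier}, the $j$th differences of $p_k-\gamma_k$ are $\tO(\Lambda/n)\,n^{-(j+1)/2}$ for $j=0,1,2$. The case $j=0$ is the local limit theorem.

For $|z|\le z_0\sqrt L$, the quantity $(\Lambda/n)e^{z^2/2}$ is at most a fixed negative power of $n$. The $j$th differences of $\gamma_k$ are $\tO(n^{-j/2})\gamma_k$ there. Hence the right side of
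\[
 \frac{p_{k-1}p_{k+1}}{p_k^2}-1=\frac{p_{k+1}-2p_k+p_{k-1}}{p_k}-\frac{(p_{k+1}-p_k)(p_k-p_{k-1})}{p_k^2}
\]
changes by $o(1/n)$ when $p$ is replaced by $\gamma$. For $\gamma$ it equals $e^{-1/\sigma^2}-1$. This proves the second formula.

On the same range, the second difference of $\log\binom{d_n}k$ is $-(4+o(1))/n$. So the second difference of $\log\bigl(b_{2k}/\binom{d_n}k^r\bigr)$ is $r(4+o(1))/n-(1+o(1))/\sigma^2$, and the last assertion follows.
\end{proof}

\end{document}
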